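\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Sg{\mathbb S^g}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\DeclareMathOperator\mconv{mconv}
\DeclareMathOperator\abex{abex}
\DeclareMathOperator\spn{span}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\im{im}
\DeclareMathOperator\id{id}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{exar}[theo]{Example}

\begin{document}

\title{A short proof of the strong free Krein-Milman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kriel showed that every compact matrix convex set has a smallest generating operator tuple. This tuple is a direct sum of absolute extreme points and accessible absolute boundary points, and it is unique up to approximate unitary equivalence. We give a short proof of the full theorem in two steps.
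\begin{itemize}
\item Each boundary point is obtained by lexicographically maximizing a state on the matrix polynomials. No dilations have to be constructed, and the existence of matrix extreme points comes out of the same argument.
\item Minimality and uniqueness are deduced directly from Voiculescu's theorem.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the main results}

Let $K$ be a compact matrix convex set of $g$-tuples of Hermitian matrices. The strong free Krein-Milman theorem of Kriel \cite[Section 6.2]{K} provides an operator tuple $M$ which generates $K$ and which, up to approximate unitary equivalence, splits off from every generator of $K$. We prove it as Theorem \ref{main}, including Kriel's description of the summands of $M$.

The new ingredient is the construction of these summands (Theorem \ref{boundary}). It rests on one observation. Let a tuple $Y$ dilate a tuple $X$, let $\xi$ be a vector in the space of $X$, and let $w$ be a shortest word with $w(Y)\xi\neq w(X)\xi$. Then $w(X)\xi$ is the orthogonal projection of $w(Y)\xi$, so it is strictly shorter. Hence, if we maximize the numbers $\sum_{|w|=n}\|w(X)\xi\|^2$ for $n=1,2,\dots$ in turn, the resulting cyclic tuple has only trivial dilations. If we also break all ties degree by degree, its compressions to the spaces $\spn\{w(X)\xi \mid |w|\le n\}$ are matrix extreme.

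\subsection{Motivation}

The hard part of the theorem is to find enough boundary representations which are limits of matrix extreme points. Arveson \cite{A2} obtained boundary representations of separable operator systems by disintegration; see also Kleski \cite{Kl}. Davidson and Kennedy \cite{DK1} gave a dilation argument which also yields the limit property (\cite[Remark 2.5]{DK1}, cf.\ \cite[Section 2]{DP}). This is the shortest earlier route we know. It takes a supply of pure matrix states from the work of Webster, Winkler and Farenick \cite{WW,F}. It then shows that a suitably extremal dilation by one dimension is again pure, iterates this step in a nested induction, and passes to the limit.

The proof in \cite{K} has the same structure, with a free Minkowski theorem as its starting point. It goes on to approximate each boundary point by compressions of a given generator. The points are then split off in two further inductions, by means of theorems of Hadwin \cite{H} and of Hadwin and Larson.

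We use none of these results. Beyond basic functional analysis, the proof needs only the textbook theorems of Arveson, Stinespring and Voiculescu stated in the appendix. All three also enter the proof in \cite{K}, the last one as a special case of Hadwin's theorem.

\subsection{Notation and basic definitions}

\begin{notation}
Hilbert spaces are complex and separable. $C^*$-algebras and representations are unital, and ucp means unital completely positive. A \textbf{tuple} is a $g$-tuple $X=(X_1,\dots,X_g)$ of bounded self-adjoint operators on a Hilbert space. Expressions such as $W^*XW$, $X\oplus Y$ and $\pi(X)$ are formed entrywise. If $W$ is an isometry, $W^*XW$ is a \textbf{compression} of $X$. We write $\approx$ for unitary equivalence. In a decomposition $X\oplus B$, the summand $B$ may be absent.

The tuples on $\C^k$ form the set $\Sg(k)$, and $\Sg=\bigcup_k\Sg(k)$. A \textbf{matrix convex combination} is a finite sum
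\begin{equation}\label{comb}
A=\sum_j V_j^*B^jV_j \qquad\text{with}\qquad B^j\in\Sg,\quad \sum_j V_j^*V_j=I.
\end{equation}
For a tuple $X$, let $\mconv(X)\subseteq\Sg$ be the levelwise closure of the set of matrix convex combinations of finite-dimensional compressions of $X$. We say that $X$ \textbf{generates} this set. \emph{Throughout, $L$ is a tuple on a nonzero space and $K=\mconv(L)$.}

A word $w$ in the noncommuting variables $x_1,\dots,x_g$ has length $|w|$ and reversal $w^*$. For a matrix polynomial $q=\sum_w C_ww$ we put $q^*=\sum_wC_w^*w^*$ and $q(X)=\sum_wC_w\otimes w(X)$. A \textbf{pencil} of size $k$ is a polynomial $p=C_0+\sum_iC_ix_i$ with Hermitian $k\times k$ coefficients. The minimum of the spectrum of $p(X)$ is denoted by $\lambda_p(X)$.
\end{notation}

The next two definitions follow \cite{K}.

\begin{definition}
Let $A\in K$ and consider all ways of writing $A$ in the form \eqref{comb} with $B^j\in K$.
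\begin{enumerate}[(a)]
\item $A$ is \textbf{matrix extreme} if, whenever all $V_j$ are surjective, $B^j\approx A$ for all $j$.
\item $A$ is \textbf{absolute extreme} if, whenever all $V_j$ are nonzero, every $B^j$ has a direct summand unitarily equivalent to $A$. These points form the set $\abex(K)$.
\end{enumerate}
A tuple $X$ on $\cH$ is an \textbf{accessible absolute boundary point} of $K$ if the following two conditions hold.
\begin{enumerate}[(i)]
\item Exactly one ucp map $C^*(L)\to\mathcal B(\cH)$ sends $L$ to $X$, and it is an irreducible representation (a \textbf{boundary representation}).
\item There are finite-dimensional subspaces $\cH_0\subseteq\cH_1\subseteq\cdots$ with dense union in $\cH$ such that the compression of $X$ to each $\cH_n$ is matrix extreme in $K$.
\end{enumerate}
\end{definition}

\begin{definition}\label{approx}
We write $X\sim_aY$ if there are unitaries $U_n$ with $U_n^*XU_n\to Y$ in norm. This is an equivalence relation which respects finite direct sums. We write $Y\subseteq_aX$ if $X\sim_aY\oplus B$ for some $B$.

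If $X\sim_aY$, the norm limit $\rho(a)=\lim_nU_n^*aU_n$ exists for all polynomials $a$ in $X$, and hence for all $a\in C^*(X)$. So $X\sim_aY$ holds exactly if $Y=\rho(X)$ for a representation $\rho$ of $C^*(X)$ which is approximately unitarily equivalent to the identity. This is the wording used in \cite{K}.
\end{definition}

\subsection{Content of the paper and reader's guide}

The introduction ends with two known lemmas. Section \ref{sec:lex} constructs the boundary points, and Section \ref{sec:small} proves the theorem. The two lemmas of Section \ref{sec:small} are standard consequences of Voiculescu's theorem (cf.\ \cite{H}, \cite[Section II.5]{D} and \cite[Section 2]{DP}). We prove all four known lemmas, and experts may go straight to Section \ref{sec:lex}.

Several ideas in that section have predecessors. It is classical that a lexicographic maximum is an extreme point. The correspondence between matrix extreme points and ordinary extreme points of an auxiliary convex set goes back to \cite{WW} and reappears as homogenization in \cite{K}; it is the degree one case of our argument. The use of states on a matrix amplification is due to Kleski, see \cite[Theorem 3.1]{DK1}. Compression to the span of words of bounded length is a standard device, see \cite[Lemma 7.3]{HM}. Finally, Davidson and Kennedy \cite{DK2} characterized the unique extension property by maximality of states in a partial order, the dilation order. Our lexicographic order is an explicit total order refining it. We do not know of an earlier use of such an order for this purpose.

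\subsection{Two facts on matrix convex sets}

For tuples $X,Y$ we write $X\le Y$ if every pencil $p$ with $p(Y)\succeq0$ satisfies $p(X)\succeq0$. Equivalently, $\lambda_p(Y)\le\lambda_p(X)$ for all pencils $p$.

\begin{lemma}\label{order} (cf.\ \cite{EW} and \cite[Theorem 5.1]{DDSS})
For tuples $X$ and $Y$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\mconv(X)\subseteq\mconv(Y)$.
\item $X\le Y$.
\item Some ucp map on $C^*(Y)$ sends $Y$ to $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(b)$\iff$(c): Condition (b) says that $I\mapsto I$, $Y_i\mapsto X_i$ defines a ucp map on $\spn(I,Y_1,\dots,Y_g)$. (To see that it is well defined, apply (b) to the real and imaginary parts of a linear relation and to their negatives.) Such a map extends to $C^*(Y)$ by Theorem \ref{arveson}(a).

(a)$\implies$(b): A pencil is positive semidefinite at a tuple $Z$ if and only if it is so at all finite-dimensional compressions of $Z$, that is, on $\mconv(Z)$.

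(b)$\implies$(a): It suffices to show that each compression $A\in\Sg(k)$ of $X$ lies in $\mconv(Y)$. Let $\mathcal C\subseteq\mathbb S^{g+1}(k)$ be the convex cone generated by all $(V^*V,V^*YV)$, where $V$ is a linear map from $\C^k$ to the space of $Y$. Every real linear functional on $\mathbb S^{g+1}(k)$ has the form $\ell(Z)=\sum_{i=0}^g\tr(C_i^TZ_i)$ for a pencil $p=C_0+\sum_iC_ix_i$, and
\[
\ell(V^*V,V^*YV)=\langle p(Y)v,v\rangle,\qquad v=\sum_\alpha e_\alpha\otimes Ve_\alpha .
\]
If $\ell\ge0$ on $\mathcal C$, then $p(Y)\succeq0$, hence $p(A)\succeq0$, and the same formula gives $\ell(I,A)\ge0$. By the Hahn-Banach theorem, $(I,A)$ is a limit of elements $(R_n,B^n)\in\mathcal C$. For large $n$ the tuples $R_n^{-1/2}B^nR_n^{-1/2}$ are defined and lie in $\mconv(Y)$. They converge to $A$.
\end{proof}

\begin{definition}
An \textbf{operator point} is a tuple $X\le L$. It is \textbf{maximal} if for every operator point $Y$ and every isometry $W$ with $W^*YW=X$ we have $YW=WX$.
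\end{definition}

By Lemma \ref{order}, the operator points in $\Sg$ are the elements of $K$. Operator points satisfy $\|X_i\|\le\|L_i\|$, and they are preserved by compressions, representations and countable direct sums.

\begin{lemma}\label{maximal} (cf.\ \cite{DM}, \cite[Proposition 2.4]{A2} and \cite[Theorem 3.10]{EHKM})
\begin{enumerate}[(a)]
\item If $X$ is a maximal operator point and $H$ generates $K$, then exactly one ucp map on $C^*(H)$ sends $H$ to $X$, and this map is a representation.
\item A point $A\in K$ is absolute extreme if and only if it is irreducible and maximal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a map $\varphi$ exists by Lemma \ref{order}. Write $\varphi=W^*\pi(\cdot)W$ as in Theorem \ref{arveson}(b). Since $\pi(H)$ is an operator point, $\pi(H)W=WX$. Therefore $\varphi(w(H))=w(X)$ for all words $w$, so $\varphi$ is unique and multiplicative.

(b) Let $A$ be irreducible and maximal, and let \eqref{comb} hold with $B^j\in K$ and $V_j\ne0$. Maximality, applied to $\bigoplus_jB^j$, gives $B^jV_j=V_jA$. Then $V_j^*V_j$ commutes with $A$ and is a positive scalar. So $\im V_j$ reduces $B^j$ and carries a copy of $A$.

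Conversely, let $A$ be absolute extreme. It is irreducible, since a proper direct sum is a matrix convex combination of its smaller summands. Let $Y$ be an operator point, $W$ an isometry with $W^*YW=A$, and $v\perp\im W$ a unit vector. The compression of $Y$ to $\im W\oplus\C v$ lies in $K$ and compresses to $A$. Hence it satisfies
\[
\begin{pmatrix}A&b\\ b^*&c\end{pmatrix}\approx\begin{pmatrix}A&0\\0&z\end{pmatrix}\qquad\text{for some }z\in\R^g.
\]
Comparing traces gives $c_i=z_i$, and comparing traces of squares then gives $b_i=0$. As $v$ was arbitrary, $\im W$ is invariant under $Y$, which means $YW=WX$.
\end{proof}

\section{Boundary points from lexicographically maximal states}\label{sec:lex}

In this section we fix a pencil $p$ of size $k$. All matrix polynomials have size $k\times k$, and $\alpha,\beta$ range over $\{1,\dots,k\}$.

\begin{definition}
A \textbf{$K$-state} is a functional on the matrix polynomials of the form
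\[
f_{Y,\eta}(q)=\langle q(Y)\eta,\eta\rangle ,
\]
where $Y$ is an operator point on a space $\cK$ and $\eta=(\eta_1,\dots,\eta_k)\in\cK^k$ is a unit vector. We write $h\equiv_df$ if $h$ and $f$ agree on all polynomials of degree at most $d$. For $K$-states this means that their \textbf{moments} $\langle w(Y)\eta_\alpha,\eta_\beta\rangle$ agree for $|w|\le d$. For $n\ge1$ we set
\[
s_n=\sum_{|w|=n}I_k\,w^*w,\qquad\text{so that}\qquad f_{Y,\eta}(s_n)=\sum_{|w|=n}\sum_\alpha\|w(Y)\eta_\alpha\|^2 .
\]
\end{definition}

\begin{lemma}\label{lex} (Lexicographic maximum)
There is a $K$-state $f$ with the following properties.
\begin{enumerate}[(a)]
\item $f(p)\le h(p)$ for every $K$-state $h$.
\item If $n\ge1$ and $h$ is a $K$-state with $h\equiv_{2n-1}f$, then $h(s_n)\le f(s_n)$.
\item If $n\ge0$ and $\sum_jt_jh_j\equiv_{2n+1}f$ for finitely many $K$-states $h_j$ and weights $t_j>0$ with sum $1$, then $h_j\equiv_{2n+1}f$ for all $j$.
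\end{enumerate}
\end{lemma}

\begin{proof}
We first check that the set $\Sigma_0$ of $K$-states is compact in the (metrizable) topology of pointwise convergence. Given a sequence in $\Sigma_0$, let $Z$ be the direct sum of the underlying operator points. The terms of the sequence come from states of the separable $C^*$-algebra $\C^{k\times k}\otimes C^*(Z)$, and a subsequence of these states converges weak$^*$ to a state. Its GNS representation, like every representation of this algebra, is equivalent to $\id\otimes\pi$ for a representation $\pi$ of $C^*(Z)$. So the limit is a $K$-state with underlying operator point $\pi(Z)$.

Let $\Lambda_d$ be a finite list spanning the real space of Hermitian matrix polynomials of degree at most $d$. Let $q_1,q_2,\dots$ be the concatenated list
\[
-p,\ \Lambda_1,\ s_1,\ \Lambda_3,\ s_2,\ \Lambda_5,\ s_3,\ \dots
\]
Let $\Sigma_m$ be the set of maximizers of $h\mapsto h(q_m)$ on $\Sigma_{m-1}$. These sets are nonempty, compact and nested, so they have a common element $f$. By construction, a $K$-state $h$ which agrees with $f$ at $q_1,\dots,q_{m-1}$ satisfies $h(q_m)\le f(q_m)$.

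For $m=1$ this is (a). It gives (b) because all entries before $s_n$ have degree at most $2n-1$. For (c), run through the list up to the end of $\Lambda_{2n+1}$. If all $h_j$ agree with $f$ before $q_m$, then each $h_j(q_m)$ is at most $f(q_m)=\sum_jt_jh_j(q_m)$. So all $h_j$ agree with $f$ at $q_m$ too.
\end{proof}

Write this $K$-state as $f=f_{X,\xi}$, with $X$ acting on $\cH$, and put
\[
\cH_n=\spn\{w(X)\xi_\alpha \mid |w|\le n,\ 1\le\alpha\le k\}\qquad(n\ge0).
\]
The closure of $\bigcup_n\cH_n$ reduces $X$, so we may assume that it equals $\cH$. Let $X^{(n)}\in K$ be the compression of $X$ to $\cH_n$.

\begin{lemma}\label{rigid} (Rigidity)
Let $Y$ be an operator point on $\cK$ and $W:\cH_n\to\cK$ an isometry with $W^*YW=X^{(n)}$. Put $\eta_\alpha=W\xi_\alpha$. Then
\begin{equation}\label{words}
w(Y)\eta_\alpha=Ww(X)\xi_\alpha
\end{equation}
for all $\alpha$ and all $|w|\le n$. Moreover $f_{Y,\eta}\equiv_{2n+1}f$.
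\end{lemma}

\begin{proof}
Equation \eqref{words} holds for the empty word. Suppose it holds for $|w|\le d$, where $d\le n$. Every word of length at most $2d+1$ can be written as $u^*zv$ with $|u|,|v|\le d$ and $z\in\{1,x_1,\dots,x_g\}$. Since $W^*z(Y)W$ is the compression of $z(X)$ to $\cH_n$, we have
\[
\langle z(Y)v(Y)\eta_\alpha,u(Y)\eta_\beta\rangle=\langle z(X)v(X)\xi_\alpha,u(X)\xi_\beta\rangle .
\]
Thus $f_{Y,\eta}\equiv_{2d+1}f$, and we are done if $d=n$.

If $d<n$, let $w=x_iv$ have length $d+1$. Because $w(X)\xi_\alpha\in\cH_n$,
\[
W^*w(Y)\eta_\alpha=W^*Y_iW\,v(X)\xi_\alpha=w(X)\xi_\alpha .
\]
So $Ww(X)\xi_\alpha$ is the orthogonal projection of $w(Y)\eta_\alpha$ onto $\im W$. By Pythagoras and Lemma \ref{lex}(b),
\[
\sum_{|w|=d+1}\sum_\alpha\|w(Y)\eta_\alpha-Ww(X)\xi_\alpha\|^2=f_{Y,\eta}(s_{d+1})-f(s_{d+1})\le0 .
\]
Hence \eqref{words} holds for $|w|\le d+1$.
\end{proof}

\begin{theo}\label{boundary} (Existence of boundary points)
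The tuple $X$ is a maximal operator point and an accessible absolute boundary point of $K$, and $\lambda_p(X)\le\lambda_p(L)$.
\end{theo}

\begin{proof}
Lemma \ref{lex}(a) gives $\lambda_p(X)\le f(p)\le\inf_\eta f_{L,\eta}(p)=\lambda_p(L)$.

\emph{$X$ is maximal.} Let $W^*YW=X$ for an operator point $Y$ and an isometry $W$. Lemma \ref{rigid} applies to each $W|_{\cH_n}$, so \eqref{words} holds for all words. Hence $Y_iW$ and $WX_i$ agree on all vectors $w(X)\xi_\alpha$, and these span a dense subspace.

\emph{$X^{(n)}$ is matrix extreme.} Let $X^{(n)}=\sum_jV_j^*B^jV_j$ be a finite sum, where the $B^j$ are operator points and $\sum_jV_j^*V_j=I$ on $\cH_n$. Put $t_j=\sum_\alpha\|V_j\xi_\alpha\|^2$, so that $\sum_jt_j=1$. We claim that
\begin{equation}\label{pure}
V_j^*V_j=t_jI\qquad\text{and}\qquad V_j^*B^jV_j=t_jX^{(n)} .
\end{equation}
Apply Lemma \ref{rigid} to $Y=\bigoplus_jB^j$ and the column $W=(V_j)_j$. The $j$-th component of \eqref{words} reads
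\begin{equation}\label{component}
w(B^j)V_j\xi_\alpha=V_jw(X)\xi_\alpha\qquad(|w|\le n).
\end{equation}
In particular $t_j=0$ forces $V_j=0$, and we may discard such $j$. Let $h_j$ be the $K$-state given by $B^j$ and the unit vector $(t_j^{-1/2}V_j\xi_\alpha)_\alpha$. Then $\sum_jt_jh_j=f_{Y,\eta}\equiv_{2n+1}f$, so $h_j\equiv_{2n+1}f$ by Lemma \ref{lex}(c). For $|u|,|v|\le n$ and $z\in\{1,x_1,\dots,x_g\}$, compare the moments of $h_j$ and $f$ at $u^*zv$ and use \eqref{component}. This gives
\[
\langle V_j^*z(B^j)V_j\,v(X)\xi_\alpha,\,u(X)\xi_\beta\rangle=t_j\,\langle z(X)v(X)\xi_\alpha,\,u(X)\xi_\beta\rangle ,
\]
which is \eqref{pure}. If $V_j$ is surjective, then $t_j^{-1/2}V_j$ is unitary and $B^j\approx X^{(n)}$.

\emph{$X$ is irreducible.} Let $Q$ be an orthogonal projection commuting with $X$. Apply \eqref{pure} with $B^1=B^2=X$, $V_1=Q|_{\cH_n}$ and $V_2=(I-Q)|_{\cH_n}$. It shows that the compression of $Q$ to $\cH_n$ is the scalar $\sum_\alpha\|Q\xi_\alpha\|^2$ for every $n$. So $Q$ is a scalar.

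Lemma \ref{maximal}(a) now shows that $X$ comes from a boundary representation.
\end{proof}

\begin{exar}
The polynomials $s_n$ are what distinguishes boundary points from ordinary extreme points. Let $L=\left(\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right),\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\right)$ and $p=-x_1$. Evaluation at the scalar point $(1,0)=e_1^*Le_1$ is an extreme $K$-state minimizing $p$, but this point is not maximal. The $K$-state $f_{L,e_1}$ ties with it in degree one and beats it at $s_1=x_1^2+x_2^2$, with value $2$ against $1$.
\end{exar}

\section{Smallest defining tuples and the general Gleichstellensatz}\label{sec:small}

Let $H$ be a tuple. We call a representation of $C^*(H)$ \textbf{singular} if it annihilates every finite rank projection in $C^*(H)$. By the spectral theorem it then annihilates every compact operator in $C^*(H)$. So Voiculescu's theorem (Theorem \ref{voiculescu}) gives
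\begin{equation}\label{absorb}
H\sim_aH\oplus\sigma(H)\qquad\text{for every singular representation }\sigma .
\end{equation}

\begin{lemma}\label{summand}
Let $(\pi_j)_{j\in J}$ be an at most countable family of pairwise inequivalent irreducible representations of $\cA=C^*(H)$. Then $\bigoplus_j\pi_j(H)\subseteq_aH$.
\end{lemma}

\begin{proof}
Let $J_0$ be the set of those $j$ for which $\pi_j$ is not singular. For $j\in J_0$ choose a projection $e\in\cA$ of least finite rank with $\pi_j(e)\ne0$. Then $e\cA e=\C e$. Otherwise $e$ would be a sum of two projections in $\cA$ of smaller rank, and $\pi_j$ could not annihilate both.

Choose unit vectors $v\in\im\pi_j(e)$ and $v'\in\im e$. For $a\in\cA$ write $ea^*ae=ce$. Then $\|\pi_j(a)v\|^2=c=\|av'\|^2$. Since $v$ is cyclic for $\pi_j$, the rule $\pi_j(a)v\mapsto av'$ defines an isometry $W_j$ with $W_j\pi_j(a)=aW_j$ for all $a\in\cA$.

For $j\ne l$ in $J_0$, the operator $W_j^*W_l$ intertwines inequivalent irreducible representations, so it is zero. Therefore $H\approx\bigoplus_{j\in J_0}\pi_j(H)\oplus B$ for some $B$. Now apply \eqref{absorb} with $\sigma=\bigoplus_{j\notin J_0}\pi_j$.
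\end{proof}

\begin{lemma}\label{antisym}
If $M\subseteq_aH$ and $H\subseteq_aM$, then $H\sim_aM$.
\end{lemma}

\begin{proof}
Write $H\sim_aM\oplus B$ and $M\sim_aH\oplus B'$. Then $M\sim_aM\oplus B\oplus B'$. The associated representation $\rho$ of $C^*(M)$ (Definition \ref{approx}) splits as $\id\oplus\sigma\oplus\sigma'$ with $\sigma(M)=B$. If $e\in C^*(M)$ is a projection of finite rank $r$, then $\rho(e)$ is a norm limit of projections of rank $r$ and so has rank $r$. This forces $\sigma(e)=0$. Thus $\sigma$ is singular, and \eqref{absorb} yields $M\sim_aM\oplus B\sim_aH$.
\end{proof}

\begin{theo}\label{main} (Strong free Krein-Milman theorem) \cite[Section 6.2]{K}
Let $L$ be a tuple and $K=\mconv(L)$. Let $T\subseteq\abex(K)$ be an at most countable set of pairwise unitarily inequivalent points whose unitary conjugates are dense in $\abex(K)$. Then there is an at most countable set $P$ of infinite-dimensional accessible absolute boundary points of $K$ such that
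\[
M=\Big(\bigoplus_{A\in T}A\Big)\oplus\Big(\bigoplus_{C\in P}C\Big)
\]
has the following properties.
\begin{enumerate}[(a)]
\item $\mconv(M)=K$.
\item $M\subseteq_aH$ for every tuple $H$ with $\mconv(H)=K$.
\item If a tuple $M'$ satisfies (a) and (b) in place of $M$, then $M'\sim_aM$.
\end{enumerate}
If $K$ is the closed matrix convex hull of $\abex(K)$, one can take $P=\emptyset$.
\end{theo}

\begin{proof}
Call a pencil rational if its coefficients have entries in $\mathbb Q+\mathrm i\mathbb Q$. For each of the countably many rational pencils $p$, let $X^p$ be the tuple of Theorem \ref{boundary}. Let $P$ contain one representative of each unitary equivalence class of infinite-dimensional tuples $X^p$.

(a) Being a direct sum of operator points, $M$ satisfies $M\le L$. By the choice of $T$ we have $\abex(K)\subseteq\mconv(M)$. Every infinite-dimensional $X^p$ is equivalent to a summand of $M$, and every finite-dimensional one is absolute extreme by Lemma \ref{maximal}(b). In both cases $X^p\le M$, so
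\[
\lambda_p(M)\le\lambda_p(X^p)\le\lambda_p(L)
\]
for all rational $p$. By continuity $\lambda_p(M)\le\lambda_p(L)$ for all pencils, that is, $L\le M$. Lemma \ref{order} gives $\mconv(M)=K$.

If $K$ is the closed matrix convex hull of $\abex(K)$, take $P=\emptyset$ instead. Then (a) already follows from $\abex(K)\subseteq\mconv(M)\subseteq K$. The rest of the proof covers both choices of $P$.

(b) The members of $T\cup P$ are pairwise inequivalent. They are irreducible and maximal by Lemma \ref{maximal}(b) and Theorem \ref{boundary}. By Lemma \ref{maximal}(a) they are the images of $H$ under pairwise inequivalent irreducible representations of $C^*(H)$. Apply Lemma \ref{summand}.

(c) We have $M\subseteq_aM'$ and $M'\subseteq_aM$. Apply Lemma \ref{antisym}.
\end{proof}

For completeness we derive the dual form of the theorem. For a tuple $H$ let $\cD_H=\{A\in\Sg\mid I-\sum_iA_i\otimes H_i\succeq0\}$.

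\begin{cor} (General Gleichstellensatz) \cite[Section 6.2]{K}\label{gleich}
Let $S\subseteq\Sg$ be closed and matrix convex with $0$ in the interior of its first level. Then there is a tuple $N$ with $\cD_N=S$ such that $N\subseteq_aH$ whenever $\cD_H=S$. (If $S=\Sg$, then $N$ acts on the zero space.)
\end{cor}

\begin{proof}
The tuples $B\in\Sg$ with $S\subseteq\cD_B$ are uniformly bounded, because $S$ contains the points $\pm\varepsilon e_i$ for some $\varepsilon>0$. Let $G$ be the direct sum of a countable dense set of them. Then $\cD_G=S$ by Theorem \ref{effros}. Apply Theorem \ref{main} to $L=G\oplus0$, where $0\in\R^g$. Let $N$ be $M$ with the summand $0$ deleted, if it occurs. Then $\cD_N=\cD_M=\cD_L=S$.

Suppose $\cD_H=S$. A pencil $p$ with constant term $C_0$ is positive semidefinite at $H\oplus0$ if and only if $C_0\succeq0$ and, for all $\varepsilon>0$, the pencil $(C_0+\varepsilon I)^{-1/2}(p+\varepsilon I)(C_0+\varepsilon I)^{-1/2}$ is positive semidefinite at $H$. These pencils have constant term $I$, so the condition depends only on $\cD_H$. Hence $\mconv(H\oplus0)=\mconv(L)$.

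By Lemma \ref{maximal}(a), each of the irreducible summands $X$ of $N$ equals $\pi(H\oplus0)$ for a representation $\pi$. The kernel of the restriction map $C^*(H\oplus0)\to C^*(H)$ is either zero or spanned by $e=0\oplus1$. In the second case $X\pi(e)=0$, and since $X$ is irreducible and nonzero, $\pi(e)=0$. So $\pi$ factors through $C^*(H)$, and Lemma \ref{summand} gives $N\subseteq_aH$.
\end{proof}

\appendix
\section{Quoted results}

The proof of Theorem \ref{main} uses the first two results below. The third is needed only for Corollary \ref{gleich}.

\begin{theo}\label{arveson} (Arveson, Stinespring) \cite{A1}, \cite[Theorems 7.5 and 4.1]{P}
Let $\cA$ be a separable $C^*$-algebra.
\begin{enumerate}[(a)]
\item Every ucp map from a unital self-adjoint subspace of $\cA$ to $\mathcal B(\cH)$ extends to a ucp map on $\cA$.
\item Every ucp map $\cA\to\mathcal B(\cH)$ has the form $W^*\pi(\cdot)W$, where $W$ is an isometry and $\pi$ is a representation of $\cA$ on a separable Hilbert space.
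\end{enumerate}
\end{theo}

\begin{theo}\label{voiculescu} (Voiculescu) \cite{V}, \cite[Section II.5]{D}
Let $\cH$ and $\cK$ be separable Hilbert spaces and $\cA\subseteq\mathcal B(\cH)$ a separable $C^*$-algebra containing the identity operator. Let $\sigma:\cA\to\mathcal B(\cK)$ be a representation which annihilates every compact operator in $\cA$. Then there are unitaries $U_n:\cH\oplus\cK\to\cH$ with $\|U_n^*aU_n-a\oplus\sigma(a)\|\to0$ for all $a\in\cA$.
\end{theo}

\begin{theo}\label{effros} (Effros-Winkler) \cite[Theorem 5.4]{EW}
If $S\subseteq\Sg$ is closed and matrix convex, $0\in S$ and $A\in\Sg\setminus S$, then there is $B\in\Sg$ with $S\subseteq\cD_B$ and $A\notin\cD_B$.
\end{theo}

\end{document}
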